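\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\SH}{{\rm (SH)}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\title{Compatible actions and crossed modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Micco and Van der Linden proved that, in a semi-abelian category with the \emph{Smith is Huq} property, two objects act compatibly on each other precisely when their actions come from two crossed modules with the same codomain. We give a short proof of this theorem, using only basic exactness properties and the equivalence between actions and split extensions. It rests on an explicit formula for the coproduct actions which occur in the definition of compatibility. The argument also shows that these coproduct actions always exist, and that the theorem is valid in every semi-abelian category once crossed modules are taken in Janelidze's original sense.
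\end{abstract}

\maketitle

\section*{Introduction}

Compatible actions are the data from which Brown and Loday build the non-abelian tensor product of groups~\cite{BL87}, and Ellis that of Lie algebras~\cite{Ell91}. In both settings, two objects $M$ and $N$ act compatibly on each other exactly when their actions are induced by crossed modules $M\to L\leftarrow N$; see~\cite{BL87,Khm99,DiM19}. Di Micco and Van der Linden~\cite{dMVdL} defined compatibility in semi-abelian categories, and extended this characterisation to those which satisfy the \emph{Smith is Huq} condition \SH. The purpose of this article is to give a simpler proof of their result, \cite[Theorem~3.11]{dMVdL}.

Their definition asks for actions of $M+N$ on $M$ and on $N$ subject to a list of conditions. Their proof, the only earlier one we know in this generality, handles these actions one piece of $(M+N)\flat M$ at a time. It passes through an auxiliary \emph{strong Peiffer product}, and it relies on three results from the commutator calculus of Hartl and Van der Linden~\cite{HVdL}: a decomposition of the cosmash product of a sum, the preservation of reflexive coequalisers by cosmash products, and a description of crossed modules through ternary cosmash products.

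Our starting point is that the coproduct actions can be written down. Identifying the two copies of $M$ gives a morphism $\rho\colon (N+M)\flat M\to N\flat M$, and the action of $N+M$ on $M$ which belongs to an action $\xi$ of $N$ is necessarily $\xi^+=\xi\rho$. Now $\rho$ is also the morphism that appears in Janelidze's definition of an internal crossed module~\cite{Jan03}. So the two sides of the theorem are statements about the same operation $\xi\mapsto\xi^+$, and a few equations lead from either to the other. Neither the strong Peiffer product nor any result of~\cite{HVdL} is assumed. The condition \SH\ serves only to match Janelidze's definition with the shorter one used in~\cite{dMVdL}.

From~\cite{dMVdL} we keep the choice of the Peiffer product as the base object $L$, and the idea of letting the coproduct actions descend to it. The two main lemmas of Section~\ref{sec:prelim} are versions of lemmas used there, for which we give direct proofs. For the descent we divide a semi-direct product by a normal subobject of the acting object, as Metere does in~\cite[Section~4]{Met}. He obtains the required normality from strong protomodularity, whereas for us it comes from a reflexive graph. For actions of coproducts and semi-direct products in general, see also~\cite{Duv26}.

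\subsection*{Structure of the text}
Section~\ref{sec:prelim} lists the standard facts we assume and proves the lemmas. In Section~\ref{sec:coproduct} we introduce $\xi^+$, characterise it in Proposition~\ref{prop:unique}, and recall crossed modules. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. The agreement of the two definitions of crossed module under \SH\ is known~\cite{MM10,MFVdL12}; we reprove it in Section~\ref{sec:SH} to keep the text self-contained. Numbered references to~\cite{dMVdL} follow its arXiv version.

\section{Preliminaries on internal actions}\label{sec:prelim}

Throughout, $\A$ is a semi-abelian category~\cite{JMT02}. We write $K_f$ for the kernel of a morphism $f$, and $f(Y)$ for the regular image of a subobject $Y$. Morphisms out of a coproduct are written $[f,g]$, morphisms into a product or pullback $\langle f,g\rangle$, and we reorder summands without mention. The following facts are standard~\cite{BB04}.
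\begin{itemize}
\item[(F1)] If $p\colon E\to A$ has a section $s$, then $K_p\to E$ and $s$ are jointly strongly epimorphic.
\item[(F2)] A regular epimorphism is the cokernel of its kernel, is stable under pullback, and sends normal subobjects to normal subobjects.
\item[(F3)] A commutative square $bf=f'a$ in which $f$ is a regular epimorphism is a pullback if and only if $a$ restricts to an isomorphism $K_f\to K_{f'}$.
\end{itemize}

\subsection{Actions and split extensions}
Let $k_{A,X}\colon A\flat X\to A+X$ be the kernel of $[1_A,0]$, and let $\eta\colon X\to A\flat X$ be the morphism with $k_{A,X}\eta=i_X$. For $f\colon A\to Z$ and $g\colon X\to Z$ we put
\[
\{f,g\}=[f,g]\,k_{A,X}\colon A\flat X\to Z.
\]
In groups this sends $axa^{-1}$ to $f(a)g(x)f(a)^{-1}$. We shall constantly use the evident rules
\[
h\{f,g\}=\{hf,hg\},\qquad \{f,g\}(a\flat x)=\{fa,gx\},\qquad \{f,0\}=0,\qquad \{i_A,i_X\}=k_{A,X}.
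\]

An \emph{action} of $A$ on $X$ is an algebra $\xi\colon A\flat X\to X$ for the monad $A\flat(-)$; in particular $\xi\eta=1_X$. For $f\colon B\to A$ we write $f^*\xi=\xi(f\flat 1_X)$. All we need about actions is their equivalence with split extensions~\cite{BJ98,BJK05}:
\begin{itemize}
\item[(F4)] A morphism $p\colon E\to A$ with a section $s$ and a kernel $k\colon X\to E$ determines an action $\xi$ of $A$ on $X$ by $k\xi=\{s,k\}$. Every action comes from such a split extension, unique up to an isomorphism fixing $X$ and $A$. Its pullback along $f\colon B\to A$ has action $f^*\xi$. Two morphisms $a\colon A\to Z$ and $g\colon X\to Z$ extend along $s$ and $k$ to the \emph{semi-direct product} $E=X\rtimes A$ if and only if $g\xi=\{a,g\}$.
\end{itemize}
For instance, the projection $\pi_2\colon X\times X\to X$ with the diagonal section gives the \emph{conjugation action} $\chi_X=\{1_X,1_X\}$. The projection $X\times A\to A$ with section $\langle 0,1_A\rangle$ gives the \emph{trivial action} $\{0,1_X\}$.

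\subsection{Actions of quotients}
A pair $u,v\colon R\to A$ is \emph{reflexive} when $u$ and $v$ have a common section. We first record two well-known observations.

\begin{lemma}\label{lem:basic}
Let $q\colon A\to Q$ be a regular epimorphism.
\begin{enumerate}
\item For every $X$, both $q+1_X$ and $q\flat 1_X$ are regular epimorphisms.
\item If $q$ is the coequaliser of a reflexive pair $u,v$, then $K_q=v(K_u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The morphism $q+1_X$ is a pushout of $q$. By (F2) it sends $A\flat X$ to a normal subobject of $Q+X$, which lies between $X$ and its normal closure $Q\flat X$, and so equals $Q\flat X$.

(2) By (F1), we have $fu=fv$ if and only if $f$ vanishes on $v(K_u)$. This subobject is normal by (F2).
\end{proof}

The next lemma takes the place of~\cite[Lemma~1.11]{dMVdL} and of the verification of the action axioms in~\cite[Proposition~3.9]{dMVdL}.

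\begin{lemma}\label{lem:descent}
Let $q\colon A\to Q$ be the coequaliser of a reflexive pair $u,v\colon R\to A$. If an action $\theta$ of $A$ on $X$ satisfies $u^*\theta=v^*\theta$, then $\theta=q^*\psi$ for an action $\psi$ of $Q$ on $X$.
\end{lemma}
\begin{proof}
Let $(k,p,s)$ be the split extension of $\theta$. By (F4), a single split extension $(k',p',s')$ is its pullback along both $u$ and $v$:
\[
\xymatrix@C=4em{
E' \ar@<.5ex>[r]^-{\bar u} \ar@<-.5ex>[r]_-{\bar v} \ar@<.5ex>[d]^-{p'} & E \ar@{.>}[r]^-{\bar q} \ar@<.5ex>[d]^-{p} & \bar E \ar@{.>}@<.5ex>[d]^-{\bar p}\\
R \ar@<.5ex>[r]^-{u} \ar@<-.5ex>[r]_-{v} \ar@<.5ex>[u]^-{s'} & A \ar[r]_-{q} \ar@<.5ex>[u]^-{s} & Q. \ar@{.>}@<.5ex>[u]^-{\bar s}
}
\]
Here $p'$ restricts to an isomorphism $K_{\bar u}\to K_u$, whose inverse is the restriction of~$s'$. Hence
\[
s(K_q)=sv(K_u)=\bar v s'(K_u)=\bar v(K_{\bar u}),
\]
which is normal in $E$ by (F2). Let $\bar q$ be its cokernel. Then $p$ and $s$ induce $\bar p$ and $\bar s$ with $\bar p\bar s=1_Q$. Since $p$ maps $K_{\bar q}=s(K_q)$ isomorphically onto $K_q$, the square $qp=\bar p\bar q$ is a pullback by (F3). So $(\bar qk,\bar p,\bar s)$ is a split extension whose pullback along $q$ is $(k,p,s)$, and we take its action for $\psi$.
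\end{proof}

\subsection{Cosmash products}
These enter only because they occur in the definition of compatibility. The object $A\diamond X$ is the kernel of $A+X\to A\times X$, and $i_{A,X}$ denotes its inclusion into $A\flat X$. The object $A\diamond B\diamond C$ is the intersection of the kernels of the projections of $A+B+C$ onto $A+B$, $A+C$ and $B+C$. We write $j_{A,B,C}$ for its inclusion into $(A+B)\flat C$. The morphism $1_A+[1_X,1_X]$ restricts to the folding
\[
S^{A,X}_{1,2}\colon A\diamond X\diamond X\to A\diamond X.
\]
The following is the part of~\cite[Lemma~1.16]{dMVdL} that we need; there it is deduced from~\cite[Lemma~2.12]{HVdL}.

\begin{lemma}\label{lem:cover}
The morphisms $i_A\flat 1_C$, $i_B\flat 1_C$ and $j_{A,B,C}$ into $(A+B)\flat C$ are jointly epimorphic.
\end{lemma}
\begin{proof}
By (F1), if $e$ is an idempotent, then two morphisms $g$, $h$ which agree on $K_e$ and satisfy $ge=he$ are equal. The idempotents $e_A=(1_A+0)\flat 1_C$ and $e_B=(0+1_B)\flat 1_C$ of $(A+B)\flat C$ commute, and $K_{e_A}\cap K_{e_B}=A\diamond B\diamond C$ by definition. If $g$ and $h$ agree on the three given morphisms, then $ge_A=he_A$ and $ge_B=he_B$. Applying the first sentence to the restriction of $e_B$ to $K_{e_A}$ shows that $g$ and $h$ agree on $K_{e_A}$. Applying it to $e_A$ gives $g=h$.
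\end{proof}

\section{Coproduct actions and crossed modules}\label{sec:coproduct}

The morphism $\{1_{A+X},i_X\}\colon (A+X)\flat X\to A+X$ is killed by $[1_A,0]$, so it factors through $k_{A,X}$. Following Janelidze~\cite{Jan03} we consider this factorisation $\rho\colon (A+X)\flat X\to A\flat X$. For all $f\colon A\to Z$ and $g\colon X\to Z$ it satisfies
\begin{equation}\label{eq:rho}
\{f,g\}\rho=\{[f,g],g\}.
\end{equation}

\begin{defi}
For a morphism $\xi\colon A\flat X\to X$ we put $\xi^+=\xi\rho\colon (A+X)\flat X\to X$.
\end{defi}

\begin{ex}
For an action of groups, $\xi^+$ lets a word in $A+X$ act on $X$ letter by letter: those from $A$ through $\xi$, and those from $X$ by conjugation.
\end{ex}

\begin{prop}\label{prop:unique}
Let $\xi$ be an action of $A$ on $X$. Then $\xi^+$ is the unique morphism $\theta\colon (A+X)\flat X\to X$ such that
\begin{equation}\label{eq:CA0}
i_A^*\theta=\xi,\qquad i_X^*\theta=\chi_X,\qquad \theta\, j_{A,X,X}=\xi\, i_{A,X}\,S^{A,X}_{1,2}.
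\end{equation}
\end{prop}
\begin{proof}
Uniqueness is Lemma~\ref{lem:cover}. That $\xi\rho$ is a solution follows from
\[
\rho(i_A\flat 1_X)=1,\qquad \rho(i_X\flat 1_X)=\eta\chi_X,\qquad \rho\, j_{A,X,X}=i_{A,X}\,S^{A,X}_{1,2}.
\]
To check these, compose with the monomorphism $k_{A,X}$. Both sides become, respectively, $\{i_A,i_X\}$, $\{i_X,i_X\}$ and the restriction of $1_A+[1_X,1_X]$ to $A\diamond X\diamond X$.
\end{proof}

\begin{lemma}\label{lem:plus}
For $\xi\colon A\flat X\to X$ and $f\colon B\to A$ we have
\[
(f+1_X)^*(\xi^+)=(f^*\xi)^+\qquad\text{and}\qquad [1_{A+X},i_X]^*(\xi^+)=(\xi^+)^+.
\]
\end{lemma}
\begin{proof}
It suffices that $\rho((f+1_X)\flat 1_X)=(f\flat 1_X)\rho$ and $\rho([1_{A+X},i_X]\flat 1_X)=\rho\rho$. Compose with $k_{A,X}$ and use~\eqref{eq:rho}: both sides become $\{f+1_X,i_X\}$ in the first case, and $\{[1_{A+X},i_X],i_X\}$ in the second.
\end{proof}

\begin{defi}[Janelidze~\cite{Jan03}]\label{def:xmod}
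A \emph{crossed module} $(\partial,\xi)$ consists of a morphism $\partial\colon X\to A$ and an action $\xi$ of $A$ on $X$ such that
\[
\text{(X1)}\quad \partial\xi=\{1_A,\partial\},\qquad\qquad \text{(X2)}\quad [1_A,\partial]^*\xi=\xi^+.
\]
\end{defi}

Equation (X1) is the precrossed module condition. Restricting (X2) along $i_X$ gives the \emph{Peiffer condition} $\partial^*\xi=\chi_X$. In~\cite{dMVdL}, where \SH\ is assumed, crossed modules are defined by (X1) and the Peiffer condition. This is the same notion, by the following result of~\cite{MM10,MFVdL12}, which we prove in Section~\ref{sec:SH}.

\begin{prop}\label{prop:SH}
If $\A$ satisfies \SH, then \textup{(X1)} and the Peiffer condition together imply \textup{(X2)}.
\end{prop}

\section{Compatible actions}\label{sec:main}

Given actions $\xi^N_M$ of $N$ on $M$ and $\xi^M_N$ of $M$ on $N$, consider
\[
u=[k_{N,M},k_{M,N}],\quad v=\xi^N_M+\xi^M_N\colon\ (N\flat M)+(M\flat N)\longrightarrow M+N.
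\]
This pair is reflexive, with common section $\eta+\eta$. Its coequaliser is the \emph{Peiffer product} $M\bowtie N$ of~\cite{dMVdL}. Comparing components, a morphism $f=[\mu,\nu]\colon M+N\to L$ satisfies
\begin{equation}\label{eq:coeq}
fu=fv\quad\Longleftrightarrow\quad \mu\xi^N_M=\{\nu,\mu\}\ \text{ and }\ \nu\xi^M_N=\{\mu,\nu\}.
\end{equation}

Here is~\cite[Definition~3.1]{dMVdL}, with its diagrams written as equations.

\begin{defi}\label{def:compatible}
The actions $\xi^N_M$ and $\xi^M_N$ are \emph{compatible} when there are actions $\theta_M$ and $\theta_N$ of $M+N$ on $M$ and on $N$ such that
\begin{itemize}
\item[(CA.0)] $\theta_M$ satisfies~\eqref{eq:CA0} for $\xi=\xi^N_M$, and $\theta_N$ satisfies~\eqref{eq:CA0} for $\xi=\xi^M_N$;
\item[(CA.M)] $u^*\theta_M=v^*\theta_M$;
\item[(CA.N)] $u^*\theta_N=v^*\theta_N$.
\end{itemize}
\end{defi}

By Proposition~\ref{prop:unique}, condition (CA.0) just says that $\theta_M=(\xi^N_M)^+$ and $\theta_N=(\xi^M_N)^+$. The link with crossed modules can now be made for one action at a time.

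\begin{prop}\label{prop:key}
Let $\xi$ be an action of $N$ on $M$, let $\psi$ be an action of $L$ on $M$, and let $f=[\mu,\nu]\colon M+N\to L$. Consider the statements
\begin{itemize}
\item[(a)] $(\mu,\psi)$ is a crossed module and $\nu^*\psi=\xi$;
\item[(b)] $\mu\xi=\{\nu,\mu\}$ and $f^*\psi=\xi^+$.
\end{itemize}
Then \textup{(a)} implies \textup{(b)}. If $f$ is a regular epimorphism, then \textup{(b)} implies \textup{(a)}.
\end{prop}
\begin{proof}
Assume (a). Composing (X1) with $\nu\flat 1_M$ gives $\mu\xi=\{\nu,\mu\}$. Since $f=[1_L,\mu](\nu+1_M)$, condition (X2) and Lemma~\ref{lem:plus} give
\[
f^*\psi=(\nu+1_M)^*(\psi^+)=(\nu^*\psi)^+=\xi^+.
\]

Assume (b). Then $\nu^*\psi=i_N^*(\xi^+)=\xi$. By~\eqref{eq:rho},
\[
\mu\psi(f\flat 1_M)=\mu\xi\rho=\{\nu,\mu\}\rho=\{f,\mu\}=\{1_L,\mu\}(f\flat 1_M).
\]
By Lemma~\ref{lem:plus} and the equality $[1_L,\mu](f+1_M)=f[1_{M+N},i_M]$,
\[
(f+1_M)^*[1_L,\mu]^*\psi=[1_{M+N},i_M]^*(\xi^+)=(\xi^+)^+=(f^*\psi)^+=(f+1_M)^*(\psi^+).
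\]
When $f$ is a regular epimorphism, Lemma~\ref{lem:basic} allows us to cancel $f\flat 1_M$ and $(f+1_M)\flat 1_M$. What remains is (X1) and (X2).
\end{proof}

\begin{thm}\label{thm:main}
In a semi-abelian category, two actions $\xi^N_M$ and $\xi^M_N$ are compatible if and only if there are an object $L$ and crossed modules $(\mu\colon M\to L,\xi^L_M)$ and $(\nu\colon N\to L,\xi^L_N)$ such that
\[
\xi^N_M=\nu^*\xi^L_M\qquad\text{and}\qquad \xi^M_N=\mu^*\xi^L_N.
\]
In that case one may take $L=M\bowtie N$.
\end{thm}
\begin{proof}
Given such crossed modules, put $f=[\mu,\nu]$ and apply Proposition~\ref{prop:key} to each of them. We find that $fu=fv$, by~\eqref{eq:coeq}, and that the actions $\theta_M=f^*\xi^L_M$ and $\theta_N=f^*\xi^L_N$ are equal to $(\xi^N_M)^+$ and $(\xi^M_N)^+$. So they satisfy (CA.0), and $fu=fv$ yields (CA.M) and (CA.N).

Conversely, let the actions be compatible, and let $f=[\mu,\nu]\colon M+N\to L$ be the coequaliser of $u$ and $v$. By (CA.M), (CA.N) and Lemma~\ref{lem:descent}, there are actions $\xi^L_M$ and $\xi^L_N$ with
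\[
f^*\xi^L_M=\theta_M=(\xi^N_M)^+\qquad\text{and}\qquad f^*\xi^L_N=\theta_N=(\xi^M_N)^+.
\]
Together with~\eqref{eq:coeq}, this is statement (b) of Proposition~\ref{prop:key} for both actions. Since $f$ is a regular epimorphism, (a) holds for both.
\end{proof}

When $\A$ satisfies \SH, Proposition~\ref{prop:SH} shows that this is exactly \cite[Theorem~3.11]{dMVdL}.

\begin{rmk}
For every action $\xi$, the morphism $\xi^+$ is itself an action. Indeed, let $(k,p,s)$ be the split extension of $\xi$ and put $\sigma=[s,k]$. Then~\eqref{eq:rho} gives
\begin{equation}\label{eq:conj}
k\xi^+=\{s,k\}\rho=\{\sigma,k\}.
\end{equation}
So $\xi^+$ is the action of the projection $(X\rtimes A)\times_A(A+X)\to A+X$, with kernel $\langle k,0\rangle$ and section $\langle\sigma,1\rangle$. Thus actions satisfying (CA.0) exist for any two objects acting on each other, and compatibility amounts to the two equations (CA.M) and (CA.N) for $(\xi^N_M)^+$ and $(\xi^M_N)^+$.
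\end{rmk}

\section{The Smith is Huq condition}\label{sec:SH}

Two morphisms $l\colon Y\to E$ and $k\colon X\to E$ \emph{commute} when they extend to a morphism $X\times Y\to E$. By (F4) for the trivial action, this means that $\{l,k\}=\{0,k\}$. For morphisms $c$ and $d$ with domain $E$, let $T\leq E^3$ be the object of triples $(x,y,z)$ with $cx=cy$ and $dy=dz$. The condition \SH\ says that whenever the kernels of $c$ and $d$ commute, so do their kernel pairs in the sense of Smith: there is a morphism $t\colon T\to E$ with $t(x,y,y)=x$ and $t(y,y,z)=z$.

The first step below is a variant of the argument for~\cite[Proposition~2.8]{MFVdL12}, and the morphism $\omega$ comes from~\cite{MM10}.

\begin{proof}[Proof of Proposition~\ref{prop:SH}]
Let $(k,d,s)$ be the split extension of $\xi$, with $E=X\rtimes A$. By (X1) and (F4) there is $c\colon E\to A$ with $cs=1_A$ and $ck=\partial$.

\emph{The kernels of $c$ and $d$ commute.} By the Peiffer condition and (F4), there is a pullback square $d\omega=\partial\pi_2$ in which $\omega\colon X\times X\to E$ satisfies $\omega\langle 1,0\rangle=k$ and $\omega\langle 1,1\rangle=s\partial$. By (F1) we have $c\omega=\partial\pi_1$. Lemma~\ref{lem:basic}(2) gives $d(K_c)=c(K_d)=\partial(X)$, so $K_c$ lies in $d^{-1}(\partial(X))$, which is the image of $\omega$. Therefore
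\[
K_c=\omega(K_{c\omega})=\omega(K_\partial\times X)=\omega(0\times X).
\]
The last equality holds because $K_\partial\times X$ is generated by $0\times X$ and the diagonal of $K_\partial$, by (F1), and $\omega$ vanishes on that diagonal. Hence $\omega\langle 0,1\rangle=lr$, where $l$ is the kernel of $c$ and $r$ is a regular epimorphism. Now $lr$ and $k$ commute through $\omega$, so $\{lr,k\}=\{0,k\}$. Cancelling $r\flat 1_X$ we find $\{l,k\}=\{0,k\}$.

\emph{Condition \textup{(X2)} holds.} By \SH\ we have a morphism $t\colon T\to E$ as above. Put $\sigma=[s,k]\colon A+X\to E$, so that $c\sigma=[1_A,\partial]$. The morphisms $\langle sc\sigma,\sigma,\sigma\rangle$ and $\langle 0,0,k\rangle$ land in $T$, and
\[
\bigl\{\langle sc\sigma,\sigma,\sigma\rangle,\langle 0,0,k\rangle\bigr\}=\bigl\langle 0,0,\{\sigma,k\}\bigr\rangle,
\]
as one sees componentwise. Composing with $t$ gives $\{sc\sigma,k\}=\{\sigma,k\}$. The left-hand side is $k\,([1_A,\partial]^*\xi)$, and the right-hand side is $k\xi^+$ by~\eqref{eq:conj}. Since $k$ is a monomorphism, (X2) follows.
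\end{proof}

\end{document}
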